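\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\title{Redundant edges and minimal $k$-extendable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{Prob}[lem]{Problem}
\newtheorem{cla}{Claim}

\begin{document}
\maketitle

\begin{abstract}
A connected graph with at least $2k+2$ vertices is {\em $k$-extendable} if it has a perfect matching and each matching with $k$ edges extends to one. It is {\em minimal} if no edge can be deleted without losing this property. Minimal $k$-extendable bipartite graphs are known to have minimum degree $k+1$. For general graphs, He, Lu and Xue proved that the minimum degree is at most 3 when $k=1$. We prove that, for every $k$, the minimum degree of a minimal $k$-extendable graph is $O(k^3)$, whatever its number of vertices.

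This follows from a theorem that assumes neither extendability nor connectivity. A graph with a perfect matching and minimum degree at least $432(3k+4)^3$ has one edge that is redundant for all small constraints at once: whenever a perfect matching can be found with at most $k$ edges prescribed or forbidden, it can be found without this edge, unless the edge itself is prescribed. The same argument shows that a digraph of minimum outdegree at least $432(k+3)^3$ has an arc $xy$ with $k$ internally disjoint directed paths from $x$ to $y$.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple, and digraphs have no loops and no parallel arcs. Terms not defined here can be found in \cite{BM08}. The minimum degree of a graph $G$ is written $\delta(G)$. Throughout, $k$ is a positive integer.

Following Plummer \cite{Plummer80}, a connected graph with at least $2k+2$ vertices is {\em $k$-extendable} if it has a perfect matching and every matching with $k$ edges is contained in a perfect matching. Thus the 1-extendable graphs are the matching covered graphs other than $K_2$. A $k$-extendable graph $G$ is {\em minimal} if there is no edge $e$ such that $G-e$ is $k$-extendable.

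For bipartite graphs the effect of minimality on the minimum degree is known exactly. Lov\'asz and Plummer \cite{LP77} showed that a minimal 1-extendable bipartite graph has minimum degree 2, and Lou \cite{Lou99} obtained the value $k+1$ for all $k$. Nonbipartite graphs behave differently: $K_{2k+2}$ is minimal $k$-extendable and has degree $2k+1$. The case $k=1$ was settled recently by means of wheel-like bricks.

\begin{thm}[He, Lu and Xue \cite{HLX}]\label{thm:HLX}
Every minimal 1-extendable graph has minimum degree 2 or 3.
\end{thm}

Further results for $k=1$ were obtained by He, Lu and Zhang \cite{HLZa,HLZb}. For larger $k$, Anunchuen and Caccetta \cite{AC94} gave upper bounds on the minimum degree that grow with the number of vertices, and Lou and Yu \cite{LY04} conjectured its possible values for graphs with at most $4k$ vertices. To our knowledge, the following basic question has not been answered for any $k\ge2$.

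\begin{Prob}\label{prob}
Is the minimum degree of a minimal $k$-extendable graph bounded by a function of $k$?
\end{Prob}

The corresponding question of Favaron and Shi \cite{FS98} for $k$-factor-critical graphs, in which the deletion of any $k$ vertices leaves a graph with a perfect matching, has just been answered by Lu, Luo and Ma \cite{LLM}. Their proof uses a strengthened Tutte inequality that holds for every set of at least $k$ vertices. In a $k$-extendable graph the analogous inequality is only guaranteed for sets spanning $k$ independent edges, and this property is lost under intersection. We answer Problem \ref{prob} for every $k$, with a polynomial bound.

\begin{thm}\label{thm:ext}
Let $G$ be a minimal $k$-extendable graph. Then $\delta(G)<432(3k+4)^3$. More generally, if $d_1\le d_2\le\dots\le d_n$ are the degrees of $G$, then $d_i<432(3k+4)^3+2(i-1)$ for every $i$.
\end{thm}

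Extendability turns out to play no part in the proof. Large minimum degree alone forces an edge that is dispensable after any small set of deletions.

\begin{thm}\label{thm:main}
Let $G$ be a graph with a perfect matching and $\delta(G)\ge432(3k+4)^3$. Then $G$ has an edge $e=xy$ with the following properties.

{\rm 1)} Whenever $Z\subseteq V(G)$ and $F\subseteq E(G)$ satisfy $|Z|+2|F|\le2k$ and $G-Z-F$ has a perfect matching, $G-Z-F-e$ has a perfect matching.

{\rm 2)} The graph $G-e$ contains $3k+1$ internally disjoint paths from $x$ to $y$.
\end{thm}

Prescribing an edge amounts to deleting its two ends. So the same edge $e$ serves every system of at most $k$ prescribed or forbidden edges in which $e$ is not prescribed.

Theorem \ref{thm:main} is a counterpart, for perfect matchings, of Mader's theorem \cite{Mader73} that a graph of minimum degree at least $k$ has two adjacent vertices joined by $k$ internally disjoint paths. For digraphs, Mader \cite{Mader95} proved that a minimum outdegree cubic in $k$ forces $k$ internally disjoint directed paths from some vertex to another. The bipartite case of our argument shows that the two vertices can be taken to be adjacent.

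\begin{thm}\label{thm:digraph}
Every digraph of minimum outdegree at least $432(k+3)^3$ has an arc $xy$ for which there are $k$ internally disjoint directed paths from $x$ to $y$.
\end{thm}

We do not claim that the exponent 3 is best possible. The lower bound we have for Theorem \ref{thm:ext} is the value $2k+1$ given by $K_{2k+2}$, and for $k=1$ Theorem \ref{thm:HLX} is of course sharper.

The proof assigns to each vertex set an order, measured against a fixed perfect matching. If no edge is redundant, then a set of small order contains two disjoint sets of slightly larger order. Repeating this produces many disjoint sets with a common neighbor $y$, and together they make an edge at $y$ redundant. The use of minimal sets and uncrossing goes back to Mader's work on connectivity \cite{Mader72}, and blossoms are due to Edmonds \cite{Edmonds65}. The count of the components of one Tutte set lying inside components of another, used in Lemma \ref{lem:uncross}, is of the same kind as the counts of Feng \cite[Lemma 3.1]{Feng} and of Lu, Luo and Ma \cite[Lemma 3.2]{LLM}. The only results we use without proof are the theorems of Tutte and Menger.

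Section 2 introduces the order of a set and the notion of a weak edge. Section 3 shows that not all edges can be weak when the degrees are large. Theorems \ref{thm:ext}--\ref{thm:digraph} are deduced in Section 4.

\section{Preliminaries}

For $P\subseteq V(G)$, let $N_G(P)$, or $N(P)$, be the set of vertices outside $P$ that have a neighbor in $P$. An edge {\em leaves} $P$ if exactly one of its ends is in $P$. We identify a component with its vertex set, and the {\em components of $P$} are those of $G[P]$. The number of components of $G$ with an odd number of vertices is denoted by $o(G)$.

\begin{thm}[Tutte \cite{Tutte47}]\label{thm:Tutte}
A graph $G$ has a perfect matching exactly when $o(G-S)\le|S|$ for all $S\subseteq V(G)$.
\end{thm}

If $|V(G)|$ is even and $G$ has no perfect matching, then by parity some $S$ satisfies $o(G-S)\ge|S|+2$. A nonempty graph is {\em factor-critical} if the deletion of any one vertex leaves a graph with a perfect matching; a single vertex is factor-critical. Applying Theorem \ref{thm:Tutte} after deleting one vertex of $S$ gives the following.

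\begin{cor}\label{cor:fc}
If $G$ is factor-critical and $\emptyset\ne S\subseteq V(G)$, then $o(G-S)\le|S|-1$.
\end{cor}

In the rest of this section and in Section 3, $G$ is a graph with a fixed perfect matching $M$.

\subsection{Blossoms and the order of a set}

Let $P\subseteq V(G)$. A component $K$ of $P$ is a {\em blossom} of $P$ if $G[K]$ is factor-critical and exactly one edge of $M$ leaves $K$. That edge is the {\em stem} of $K$, and its end outside $K$ is the {\em foot} of $K$. Distinct blossoms have distinct feet, and the feet lie in $N(P)$. The other vertices of $N(P)$ are the {\em exits} of $P$. The {\em order} $\omega_G(P)$, or $\omega(P)$, is the number of exits of $P$. Thus
\[
\omega(P)=|N(P)|-b(P),
\]
where $b(P)$ is the number of blossoms of $P$. For $r\in P$, let $b(P,r)$ be the number of blossoms of $P$ that do not contain $r$, and put $\omega(P,r)=|N(P)|-b(P,r)$. Then
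\begin{equation}\label{eq:rooted}
0\le\omega(P)\le\omega(P,r)\le\omega(P)+1.
\end{equation}
Removing a blossom from $P$ raises the order by at most 1. Removing a vertex raises it by at most 2, since at most one neighbor is gained and at most one blossom is lost.

A set $W\subseteq V(G)$ is {\em $M$-closed} if no edge of $M$ leaves it. In that case we equip $H=G-W$ with the restriction of $M$. A set $P\subseteq V(H)$ has the same blossoms in $G$ and in $H$, so
\begin{equation}\label{eq:delete}
\omega_G(P)=\omega_H(P)+|N_G(P)\cap W|.
\end{equation}

\begin{lem}\label{lem:close}
Let $P$ be a set of order $t$, and let $W$ consist of the exits of $P$ and their mates in $M$. Then $W$ is $M$-closed, $|W|\le2t$, no blossom of $P$ and no foot meets $W$, and $\omega_{G-W}(P\setminus W)=0$. If $P\subseteq W$, then every vertex of $P$ has degree less than $2t$.
\end{lem}
\begin{proof}
The blossoms of $P$ together with their feet form an $M$-closed set that contains no exit. This set is therefore disjoint from $W$. So the blossoms of $P$ are blossoms of $P\setminus W$, and every neighbor of $P\setminus W$ in $G-W$ is the foot of one of them. Hence $\omega_{G-W}(P\setminus W)=0$. If $P\subseteq W$, then $P$ has no blossoms and each of its vertices is the mate of an exit. Thus $|N(P)|=t$ and $|P|\le t$, which gives the last statement.
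\end{proof}

The next lemma is the usual argument with a maximal Tutte set (see \cite{LP86}).

\begin{lem}\label{lem:refine}
Let $L$ be a vertex set left by exactly one edge of $M$. Then there is $S\subseteq L$ such that $L\setminus S$ has exactly $|S|+1$ components, all of which are blossoms.
\end{lem}
\begin{proof}
As $|L|$ is odd, the empty set satisfies $o(G[L]-S)\ge|S|+1$. Let $S\subseteq L$ be maximal with this property, and let $K$ be a component of $L\setminus S$. If $|K|$ were even, we could add any vertex of $K$ to $S$. If $|K|$ were odd and $G[K]-v$ had no perfect matching for some $v\in K$, we could add to $S$ the vertex $v$ and a set $S'\subseteq K\setminus\{v\}$ with $o(G[K]-v-S')\ge|S'|+2$. So $G[K]$ is factor-critical.

Each component of $L\setminus S$ is left by an edge of $M$, and such an edge either ends in $S$ or leaves $L$. There are at most $|S|+1$ such edges and at least $|S|+1$ components. The result follows.
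\end{proof}

The following uncrossing inequality is our main tool.

\begin{lem}\label{lem:uncross}
Let $P,P'\subseteq V(G)$ and $r\in P\cap P'$. Then there is a set $R$ with $r\in R\subseteq P\cap P'$ such that

{\rm 1)} $\omega(R,r)+\omega(P\cup P',r)\le\omega(P,r)+\omega(P',r)$;

{\rm 2)} $R$ contains the intersection of the components of $P$ and $P'$ that contain $r$;

{\rm 3)} each blossom of $P$ not containing $r$ is contained in $R$ or disjoint from $R$.
\end{lem}
\begin{proof}
Put $X=N(P)$ and $X'=N(P')$. Let $\mathcal K$ and $\mathcal K'$ be the families of blossoms of $P$ and of $P'$ that do not contain $r$, and let $D$ and $D'$ be their unions. Put $A=P\setminus D$ and $A'=P'\setminus D'$. Let $R$ be the union of $A\cap A'$, the members of $\mathcal K\cap\mathcal K'$, the members of $\mathcal K$ contained in $A'$, and the members of $\mathcal K'$ contained in $A$. Then 2) and 3) hold.

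Since $A$ is a union of components of $P$ and $A'$ is a union of components of $P'$, we have
\[
N(R)\subseteq(X\cap X')\cup(X\cap A')\cup(X'\cap A).
\]
Also $N(P\cup P')=(X\setminus P')\cup(X'\setminus P)$, and the two sets on the right intersect in $X\cap X'$. Therefore
\begin{equation}\label{eq:nbrs}
|N(R)|+|N(P\cup P')|\le|X|+|X'|-|X\cap D'|-|X'\cap D|.
\end{equation}

Call a member of $\mathcal K$ {\em split} if it meets $X'$, and a member of $\mathcal K'$ {\em split} if it meets $X$. Call a member of either family {\em lost} if it is split or is contained in a split member of the other family. Let $K'\in\mathcal K'$ be split. The members of $\mathcal K$ contained in $K'$ are odd components of $K'\setminus X$, so by Corollary \ref{cor:fc} there are at most $|X\cap K'|-1$ of them. The symmetric statement also holds. Summing over the split members shows that at most $|X\cap D'|+|X'\cap D|$ members are lost.

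Suppose that $K\in\mathcal K$ is not lost. As $K$ is connected and avoids $X'$, one of the following occurs.
\begin{itemize}
\item $K\subseteq A'$. Then $K$ is a blossom of $R$.
\item $K$ is disjoint from $P'\cup X'$. Then $K$ is a blossom of $P\cup P'$.
\item $K$ lies in a member $K'$ of $\mathcal K'$ that is not split. Then $K'$ is connected and avoids $X$, so $K'=K$. This set is a blossom of both $R$ and $P\cup P'$.
\end{itemize}
The same holds for the members of $\mathcal K'$, and only the sets in the third case belong to both families. Hence
\[
b(R,r)+b(P\cup P',r)\ge|\mathcal K|+|\mathcal K'|-|X\cap D'|-|X'\cap D|.
\]
Subtracting this from (\ref{eq:nbrs}) gives 1).
\end{proof}

Combining Lemma \ref{lem:uncross} with (\ref{eq:rooted}), we obtain a version without a root.

\begin{cor}\label{cor:uncross}
If $P\cap P'\ne\emptyset$, then there is a nonempty set $R\subseteq P\cap P'$ such that $\omega(R)+\omega(P\cup P')\le\omega(P)+\omega(P')+2$.
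\end{cor}

\subsection{Weak edges}

Let $c\ge0$ be an integer. An edge $xy\notin M$ is {\em $c$-weak} if there is a set $X\subseteq V(G)\setminus\{x,y\}$ such that $x$ and $y$ lie in different components of $G-xy-X$, and at least $|X|-c$ of the other components are each left by exactly one edge of $M$. We shall see in Section 4 that an edge outside $M$ which fails one of the properties in Theorem \ref{thm:main} is $3k$-weak.

\begin{lem}\label{lem:weak}
Let $xy$ be a $c$-weak edge of $G$, let $W$ be an $M$-closed set with $x\notin W$, and let $H=G-W$. Then the following hold.

{\rm 1)} There is a set $I\subseteq V(H)\setminus\{y\}$ with $x\in I$ and $\omega_H(I,x)\le c+1$, such that $x$ is the only vertex of $I$ adjacent to $y$ in $G$.

{\rm 2)} If $y\notin W$, then $xy$ is $c$-weak in $H$.

{\rm 3)} If $y\notin W$, then there is a set $I'\subseteq V(H)$ with $x,y\in I'$ and $\omega_H(I',x)\le c$, such that $xy$ is a cut edge of $H[I']$.
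\end{lem}
\begin{proof}
Take $X$ as in the definition. Consider the components of $G-xy-X$ that avoid $x$ and $y$ and are left by exactly one edge of $M$. These edges end in distinct vertices of $X$. Let $\mathcal L$ consist of those components for which this edge lies in $H$. Each of the remaining ones accounts for a vertex of $X\cap W$, so
\[
|X\setminus W|\le|\mathcal L|+c.
\]
For $L\in\mathcal L$, exactly one edge of $M$ leaves $L\setminus W$. Hence some component of $L\setminus W$ is left by exactly one edge of $M$. This proves 2).

Apply Lemma \ref{lem:refine} to each set $L\setminus W$ with $L\in\mathcal L$, obtaining a set $S_L$. Let $X'$ be the union of $X\setminus W$ and the sets $S_L$, and let $Q$ be the union of the sets $L\setminus(W\cup S_L)$. Then
\[
N_H(Q)\subseteq X',\qquad b(Q)=|\mathcal L|+\sum_{L\in\mathcal L}|S_L|\ge|X'|-c.
\]
Let $A$ be the component of $H-xy-X$ containing $x$, and put $I=A\cup Q$. There is no edge between $A$ and $Q$, and $N_H(I)\subseteq X'\cup\{y\}$. So $\omega_H(I,x)\le c+1$. Every neighbor of $y$ other than $x$ lies in $X$ or in the component of $G-xy-X$ containing $y$, and hence outside $I$. This proves 1).

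If $y\notin W$, let $B$ be the component of $H-xy-X$ containing $y$. Then $I'=A\cup B\cup Q$ satisfies $N_H(I')\subseteq X'$, and 3) follows.
\end{proof}

\section{Sets of small order}

We first show that, when all edges are weak, a set of small order contains two disjoint sets of small order. The core of this statement is a lemma on digraphs. For a set $S$ of vertices of a digraph, let $N^+(S)$ be the set of vertices outside $S$ that are heads of arcs with tail in $S$.

\begin{lem}\label{lem:cover}
Let $D$ be a digraph and let $a\ge1$ be an integer. Suppose that for every vertex $z$ there is a nonempty set $I\subseteq V(D)$ with $|N^+(I)|\le a$ and $z\notin I\cup N^+(I)$. Then there are two disjoint nonempty sets $S,S'\subseteq V(D)$ with $|N^+(S)|,|N^+(S')|\le2a(a+1)$.
\end{lem}
\begin{proof}
Choose nonempty sets $I_1,\dots,I_p$ with $|N^+(I_j)|\le a$ such that the sets $T_j=I_j\cup N^+(I_j)$ have empty intersection, and subject to this let $p$ be minimum. Put $U=\bigcup_jN^+(I_j)$, so that $|U|\le ap$. Call a set $S$ {\em closed} if it is nonempty and $N^+(S)\subseteq U$. The sets $V(D),I_1,\dots,I_p$ are closed, and a nonempty intersection of closed sets is closed. In particular, distinct minimal closed sets are disjoint.

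Since $\bigcap_jI_j=\emptyset$, there are at least two minimal closed sets. If $p\le2a+1$, then $|U|\le2a(a+1)$ and any two of them will do. So assume that $p\ge2a+2$.

By the minimality of $p$, for each $i$ there is a vertex $y_i$ that lies in $T_j$ for all $j\ne i$ but not in $T_i$. These vertices are distinct. The intersection of the sets $I_j$ that contain $y_i$ is closed, where the intersection of no sets is $V(D)$. Let $S_i$ be a minimal closed set contained in it. Then
\[
S_i\cup N^+(S_i)\subseteq T_j\quad\text{whenever }y_i\in I_j.
\]
For fixed $j$, if $y_i\notin I_j$ then $i=j$ or $y_i\in N^+(I_j)$. This happens for at most $a+1$ indices $i$. Every vertex of $D$ lies outside some $T_j$, and therefore lies in $S_i\cup N^+(S_i)$ for at most $a+1$ indices $i$. Consequently
\[
\sum_{i=1}^p|N^+(S_i)|\le(a+1)|U|\le a(a+1)p.
\]
Thus $|N^+(S_i)|\le2a(a+1)$ for more than $p/2\ge a+1$ indices $i$. The corresponding sets $S_i$ have no common vertex, so two of them are distinct, and hence disjoint.
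\end{proof}

For the rest of this section, fix an integer $c\ge0$ and put $g=(2c+5)(c+5)$.

\begin{lem}\label{lem:branch}
Let $P\subseteq V(G)$ be nonempty. Suppose that every vertex of $P$ has degree at least $\omega(P)+3$, and that every edge outside $M$ with an end in $P$ is $c$-weak. Then $P$ contains two disjoint nonempty sets, each of order at most $\omega(P)+g$.
\end{lem}
\begin{proof}
Put $t=\omega(P)+c+1$, so that $\omega(P)+g=t+2(c+3)(c+4)$.

We first find a disconnected set $P_1\subseteq P$ of order at most $t$. If $P$ is disconnected, take $P_1=P$. Otherwise $|N(P)|\le\omega(P)+1$. Then each vertex of $P$ has two neighbors in $P$, so there is an edge $xy\notin M$ with $x,y\in P$. Take $I'$ from Lemma \ref{lem:weak} with $W=\emptyset$, and apply Lemma \ref{lem:uncross} to $P$ and $I'$ with root $x$. We obtain $R\subseteq P\cap I'$ with $x,y\in R$ and $\omega(R,x)\le t$. If $R$ is connected, then $|N(R)|\le t$ and $xy$ is a cut edge of $G[R]$. Each of the two components of $G[R]-xy$ then has at most $t+1$ neighbors, and the lemma holds. So we may take $P_1=R$.

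If $P_1$ has at most one blossom, then $|N(P_1)|\le t+1$, and any two components of $P_1$ will do. Hence we may assume that $P_1$ has at least two blossoms. Let $J$ be their union, so that $\omega_G(J)\le t$. Let $W$ be given by Lemma \ref{lem:close} for $J$, and put $H=G-W$. Then $J\subseteq V(H)$ and $\omega_H(J)=0$. Every vertex of $W$ with a neighbor in $J$ is an exit of $J$. By (\ref{eq:delete}),
\begin{equation}\label{eq:lift}
\omega_G(R)\le\omega_H(R)+t\quad\text{for every }R\subseteq J.
\end{equation}

Let $D$ be the digraph whose vertices are the blossoms of $J$, with an arc from $K$ to $L\ne K$ if the foot of $L$ has a neighbor in $K$. All vertices of $N_H(J)$ are feet. So if $S$ is the union of a family $\mathcal S$ of blossoms of $J$, then $\omega_H(S)=|N^+(\mathcal S)|$. By (\ref{eq:lift}), it suffices to verify the hypothesis of Lemma \ref{lem:cover} for $D$ with $a=c+3$.

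Let $L$ be a blossom of $J$ with foot $z$. If $z$ has no neighbor in $J\setminus L$, then the family of all the other blossoms has the required properties. Otherwise $z$ has a neighbor $x$ in a blossom $K\ne L$, and $xz\notin M$. Lemma \ref{lem:weak} gives a set $I\subseteq V(H)$ with $\omega_H(I,x)\le c+1$ in which $x$ is the only neighbor of $z$. Apply Lemma \ref{lem:uncross} in $H$ to $J$ and $I$ with root $x$. Since $\omega_H(J,x)=1$, we obtain a set $R\subseteq J\cap I$ with $x\in R$ and $\omega_H(R)\le c+2$. Moreover, $S=R\setminus K$ is the union of a family $\mathcal S$ of blossoms of $J$.

If $S=\emptyset$, then $R$ and $J\setminus K$ are disjoint and nonempty. Their orders in $G$ are at most $t+c+2$ and $t+1$, and the lemma holds. So assume that $S\ne\emptyset$. As $S\subseteq I\setminus\{x\}$, the vertex $z$ has no neighbor in $S$. Hence $L\notin\mathcal S\cup N^+(\mathcal S)$. An exit of $S$ in $H$ lies outside $J$. It is also an exit of $R$ in $H$ unless it is matched by $M$ into $K$, and only one edge of $M$ leaves $K$. Therefore $|N^+(\mathcal S)|=\omega_H(S)\le\omega_H(R)+1\le c+3$, as required.
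\end{proof}

We can now prove the result from which our three theorems follow.

\begin{thm}\label{thm:weak}
Let $P\subseteq V(G)$ be a nonempty set of order $0$ in which every vertex has degree at least $432(c+4)^3$. Then some edge outside $M$ with an end in $P$ is not $c$-weak.
\end{thm}
\begin{proof}
Suppose that all such edges are $c$-weak. Put
\[
h=2g+6=2(2c+7)(c+4),\qquad m=2c+6,\qquad s=18mh+4.
\]
Then $3s=216(c+3)(2c+7)(c+4)+12\le432(c+4)^3$. So every vertex of $P$ has degree at least $3s$.

The first step is to find a set whose subsets of small order have nearly the same neighbors in a large set $Y$.

\begin{cla}\label{cl:start}
There are an $M$-closed set $W$ with $|W|\le2s$ and a nonempty set $J\subseteq P\setminus W$ such that, with $H=G-W$, $Y=N_G(J)\cap W$ and $w=\omega_H(J)$, the following hold.

{\rm 1)} $w\le(s+1)/2$ and $|Y|\ge(s-3)/2$.

{\rm 2)} For each nonempty $R\subseteq J$, at most $3(\omega_H(R)-w)$ vertices of $Y$ have no neighbor in $R$.
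\end{cla}
\begin{proof}
Let $P_0$ be a minimal nonempty subset of $P$ with $\omega_G(P_0)\le s$. A single vertex of $P$ has order at least $3s-1$, so $|P_0|\ge2$. Removing a vertex of $P_0$ gives a set of order greater than $s$, so $\omega_G(P_0)\ge s-1$. Thus every nonempty subset of $P_0$ has order at least $s-1$ in $G$.

Let $W$ be given by Lemma \ref{lem:close} for $P_0$. Then $|W|\le2s$, the set $P_0\setminus W$ is nonempty, and $\omega_H(P_0\setminus W)=0$. Among the nonempty subsets of $P_0\setminus W$, choose $J$ to minimize
\[
|N_G(J)\cap W|+3\,\omega_H(J).
\]
Comparison with $P_0\setminus W$ gives $|Y|+3w\le2s$, while (\ref{eq:delete}) gives $|Y|+w=\omega_G(J)\ge s-1$. These two inequalities imply 1). If $\emptyset\ne R\subseteq J$, then $N_G(R)\cap W\subseteq Y$, and comparison with $R$ gives 2).
\end{proof}

From now on all orders are taken in $H$. Every vertex of $J$ has degree at least $s$ in $H$. By Lemma \ref{lem:weak}, every edge of $H$ outside $M$ with an end in $J$ is $c$-weak in $H$.

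Let $J_0$ be a minimal nonempty subset of $J$ of order at most $w$. For $0\le i<m$, let $J_{i+1}$ be a minimal nonempty subset of $J_i$ of order at most $\omega(J_i)+h$. Write $w_i=\omega(J_i)$, so that $w_i\le w+ih$. By minimality,
\begin{align}
\omega(R)&\ge w_i&&\text{if }\emptyset\ne R\subseteq J_i,\label{eq:min1}\\
\omega(R)&>w_i+h&&\text{if }\emptyset\ne R\subsetneq J_{i+1}.\label{eq:min2}
\end{align}
Fix a vertex $r\in J_m$. By (\ref{eq:rooted}), $\omega(J_i,r)\le w_i+1$. For $0\le i<m$, let $U_i$ be a minimal subset of $J_i$ such that $r\in U_i$ and $\omega(U_i,r)\le w_i+1$.

\begin{cla}\label{cl:side}
For $0\le i<m$, there is a nonempty set $Q_i\subseteq U_i\setminus J_{i+1}$ with $\omega(Q_i)\le w+mh$.
\end{cla}
\begin{proof}
We have $\omega(U_i)+3\le(s+1)/2+mh+4\le s$. So Lemma \ref{lem:branch} applies to $U_i$ in $H$. It gives disjoint nonempty sets $Q,Q'\subseteq U_i$ of order at most $w_i+g+1\le w+mh$. We show that one of them avoids $J_{i+1}$.

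Suppose that both meet $J_{i+1}$. Apply Corollary \ref{cor:uncross} to $J_{i+1}$ and $Q$. The resulting subset of $J_{i+1}$ has order at least $w_{i+1}$ by (\ref{eq:min1}), so
\[
\omega(J_{i+1}\cup Q)\le\omega(Q)+2\le w_i+g+3.
\]
Now apply Corollary \ref{cor:uncross} to $J_{i+1}\cup Q$ and $Q'$. Their union is contained in $J_i$, so it has order at least $w_i$. Their intersection is $J_{i+1}\cap Q'$. We obtain a nonempty set $R\subseteq J_{i+1}\cap Q'$ with
\[
\omega(R)\le(w_i+g+3)+(w_i+g+1)+2-w_i=w_i+h.
\]
As $R$ avoids $Q$, it is a proper subset of $J_{i+1}$. This contradicts (\ref{eq:min2}).
\end{proof}

Let $Y'$ be the set of vertices of $Y$ that have a neighbor in $J_m$.

\begin{cla}\label{cl:few}
Each $y\in Y'$ has neighbors in at most $c+3$ of the sets $Q_0,\dots,Q_{m-1}$.
\end{cla}
\begin{proof}
Let $x\in J_m$ be a neighbor of $y$. Since $y\in W$ and $x\notin W$, the edge $xy$ is not in $M$, and so it is $c$-weak in $G$. By Lemma \ref{lem:weak}, there is a set $I\subseteq V(H)$ with $\omega(I,x)\le c+1$ in which $x$ is the only neighbor of $y$.

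Put $I_m=I\cup J_m$. Apply Lemma \ref{lem:uncross} to $I$ and $J_m$ with root $x$. Using (\ref{eq:rooted}) and (\ref{eq:min1}), we get
\[
\omega(I_m,x)\le(c+1)+(w_m+1)-w_m=c+2.
\]
Hence $\omega(I_m,r)\le c+3$ by (\ref{eq:rooted}).

For $i=m-1,\dots,0$, put $I_i=I_{i+1}\cup U_i$. Note that $I_{i+1}\subseteq I\cup J_{i+1}$. Lemma \ref{lem:uncross} gives a set $R_i$ with $r\in R_i\subseteq I_{i+1}\cap U_i$ and
\[
\omega(I_i,r)\le\omega(I_{i+1},r)+\omega(U_i,r)-\omega(R_i,r).
\]
By the minimality of $U_i$, either $R_i=U_i$ or $\omega(R_i,r)>\omega(U_i,r)$. So $\omega(I_i,r)\le\omega(I_{i+1},r)$, and the inequality is strict if $R_i\ne U_i$.

Suppose that $y$ has a neighbor $v\in Q_i$. Then $v\notin J_{i+1}$, so $v\ne x$, and therefore $v\notin I$. Thus $v\in U_i\setminus I_{i+1}$, and $R_i\ne U_i$. Since $\omega(I_0,r)\ge0$, this can happen for at most $c+3$ indices $i$.
\end{proof}

Each of $J_m,Q_0,\dots,Q_{m-1}$ has order at most $w+mh$. By Claim \ref{cl:start}, for each of these sets at most $3mh$ vertices of $Y$ have no neighbor in it. In particular, $|Y|\le|Y'|+3mh$. Count the pairs $(y,i)$ such that $y\in Y'$ has no neighbor in $Q_i$. There are at most $m\cdot3mh$ of them. By Claim \ref{cl:few}, each $y\in Y'$ is in at least $m-(c+3)=m/2$ of them. Hence $|Y'|\le6mh$ and $|Y|\le9mh$. But Claim \ref{cl:start} gives $|Y|\ge(s-3)/2>9mh$, a contradiction.
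\end{proof}

\section{Proofs of Theorems \ref{thm:ext}--\ref{thm:digraph}}

It remains to relate weak edges to the properties in the introduction.

\begin{lem}\label{lem:redundant}
Let $M$ be a perfect matching of $G$, and let $e=xy$ be an edge outside $M$ that is not $3k$-weak. Then $e$ has properties {\rm 1)} and {\rm 2)} of Theorem \ref{thm:main}.
\end{lem}
\begin{proof}
A set of at most $3k$ other vertices separating $x$ from $y$ in $G-e$ would show that $e$ is $3k$-weak. So 2) follows from Menger's theorem.

Suppose that 1) fails for $Z$ and $F$, and put $G'=G-Z-F$. Then $G'$ has a perfect matching and $G'-e$ does not, so $e\in E(G')$. By Theorem \ref{thm:Tutte}, there is $S\subseteq V(G')$ with
\[
o(G'-e-S)\ge|S|+2\quad\text{and}\quad o(G'-S)\le|S|.
\]
Hence $x$ and $y$ lie in different odd components of $G'-e-S$, and there are at least $|S|$ other odd components.

For each edge of $F$ choose an end different from $x$ and $y$; this is possible since $e\notin F$ and $G$ is simple. Let $X$ consist of $Z$, $S$ and the chosen ends. Then $G-e-X$ is obtained from $G'-e-S$ by deleting at most $|F|$ vertices other than $x$ and $y$. So $x$ and $y$ lie in different components of $G-e-X$, and the number $q$ of odd components containing neither of them satisfies
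\[
q\ge|S|-|F|\ge|X|-|Z|-2|F|\ge|X|-2k.
\]
Each of these $q$ components is left by an odd number of edges of $M$, and all these edges end in distinct vertices of $X$. If $j$ of the components are left by at least three edges of $M$, then $q+2j\le|X|$, and so $j\le k$. Thus at least $|X|-3k$ of them are left by exactly one edge of $M$. This means that $e$ is $3k$-weak, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix a perfect matching $M$ of $G$. The set $V(G)$ has order 0. By Theorem \ref{thm:weak} with $c=3k$, some edge outside $M$ is not $3k$-weak. Now apply Lemma \ref{lem:redundant}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
Fix a perfect matching $M$ of $G$. Suppose that an edge $e\notin M$ is not $3k$-weak. By Lemma \ref{lem:redundant}, $G-e$ is connected, and it has the perfect matching $M$. Let $M'$ be a matching of $G-e$ with $k$ edges, and let $Z$ be the set of their ends. As $G$ is $k$-extendable, $G-Z$ has a perfect matching. By Lemma \ref{lem:redundant} again, so does $G-Z-e$. Thus $G-e$ is $k$-extendable, contrary to the minimality of $G$. Hence every edge outside $M$ is $3k$-weak.

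Let $v_1,\dots,v_n$ be the vertices of $G$, where $v_j$ has degree $d_j$. Fix $i$, and let $W$ consist of $v_1,\dots,v_{i-1}$ and their mates in $M$. If $W=V(G)$, then $d_i<n\le2(i-1)$. Otherwise put $H=G-W$. By Lemma \ref{lem:weak}, every edge of $H$ outside $M$ is $3k$-weak in $H$. Applying Theorem \ref{thm:weak} in $H$ with $P=V(H)$, we find a vertex $v_j$ of degree less than $432(3k+4)^3$ in $H$. Since $j\ge i$ and $|W|\le2(i-1)$, we have $d_i\le d_j<432(3k+4)^3+2(i-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:digraph}]
Let $D$ be the digraph. Form a bipartite graph $G$ with two vertices $v^+,v^-$ for each $v\in V(D)$. Its edges are those of the perfect matching $M=\{v^+v^-:v\in V(D)\}$, together with an edge $u^+v^-$ for each arc $uv$. In $P=\{v^+:v\in V(D)\}$ every vertex is a blossom and every neighbor is a foot, so $\omega(P)=0$. By Theorem \ref{thm:weak} with $c=k-1$, there is an arc $xy$ such that $e=x^+y^-$ is not $(k-1)$-weak.

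Suppose that $D-xy$ does not contain $k-1$ internally disjoint directed paths from $x$ to $y$. By Menger's theorem, there is a set $C\subseteq V(D)\setminus\{x,y\}$ with $|C|\le k-2$ that meets every directed path from $x$ to $y$ in $D-xy$. Let $I$ be the set of vertices reachable from $x$ in $D-xy-C$, and put $X=\{v^-:v\in I\cup C\}$. Then $y^-\notin X$, and $v^+$ is isolated in $G-e-X$ for every $v\in I$. Apart from $x^+$, this gives $|I|-1\ge|X|-(k-1)$ components, each left by exactly one edge of $M$. So $e$ is $(k-1)$-weak, a contradiction. The $k-1$ paths in $D-xy$, together with the arc $xy$, are the required $k$ paths.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC94} N. Anunchuen and L. Caccetta, On minimally $k$-extendable graphs, Australas. J. Combin. 9 (1994), 153--168.

\bibitem{BM08} J. A. Bondy and U. S. R. Murty, Graph Theory, Springer, 2008.

\bibitem{Edmonds65} J. Edmonds, Paths, trees, and flowers, Canad. J. Math. 17 (1965), 449--467.

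\bibitem{FS98} O. Favaron and M. Shi, Minimally $k$-factor-critical graphs, Australas. J. Combin. 17 (1998), 89--97.

\bibitem{Feng} X. Feng, A proof of the Norine--Thomas conjecture on minimal bricks, arXiv:2612.36961.

\bibitem{HLX} X. He, F. Lu and J. Xue, Wheel-like bricks and minimal matching covered graphs, arXiv:2412.16465.

\bibitem{HLZa} X. He, F. Lu and H. Zhang, Adjacent vertices of small degree in minimal matching covered graphs, arXiv:2604.00361.

\bibitem{HLZb} X. He, F. Lu and H. Zhang, The maximum number of edges in minimal matching covered graphs, arXiv:2609.30978.

\bibitem{Lou99} D. Lou, On the structure of minimally $n$-extendable bipartite graphs, Discrete Math. 202 (1999), 173--181.

\bibitem{LY04} D. Lou and Q. Yu, Connectivity of $k$-extendable graphs with large $k$, Discrete Appl. Math. 136 (2004), 55--61.

\bibitem{LP77} L. Lov\'asz and M. D. Plummer, On minimal elementary bipartite graphs, J. Combin. Theory Ser. B 23 (1977), 127--138.

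\bibitem{LP86} L. Lov\'asz and M. D. Plummer, Matching Theory, North-Holland, 1986.

\bibitem{LLM} H. Lu, X. Luo and X. Ma, Minimum degree and critical edges in $k$-factor-critical graphs, arXiv:2612.41660.

\bibitem{Mader72} W. Mader, Ecken vom Grad $n$ in minimalen $n$-fach zusammenh\"angenden Graphen, Arch. Math. 23 (1972), 219--224.

\bibitem{Mader73} W. Mader, Grad und lokaler Zusammenhang in endlichen Graphen, Math. Ann. 205 (1973), 9--11.

\bibitem{Mader95} W. Mader, Existence of vertices of local connectivity $k$ in digraphs of large outdegree, Combinatorica 15 (1995), 533--539.

\bibitem{Plummer80} M. D. Plummer, On $n$-extendable graphs, Discrete Math. 31 (1980), 201--210.

\bibitem{Tutte47} W. T. Tutte, The factorization of linear graphs, J. London Math. Soc. 22 (1947), 107--111.

\end{thebibliography}

\end{document}
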